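\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\chat}{\widehat{\mathbb{C}}}
\newcommand{\hthree}{\mathbb{H}^3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\nopagebreak\hfill$\square$\medskip}

\begin{document}

\title{A short proof of local rigidity for geometrically finite hyperbolic cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
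\maketitle

\begin{abstract}
\noindent
Bromberg \cite{Br}, building on work of Hodgson and Kerckhoff \cite{HK}, showed that a geometrically finite hyperbolic cone-manifold with no rank one cusps and with cone angles at most $2\pi$ cannot be deformed while its cone angles and conformal boundary are held fixed. We give a short proof of this theorem and of the accompanying parameterization of the representation variety. The analysis consists of solving one first order equation, which we do by rounding off the singular locus. No asymptotic expansions are needed.
\end{abstract}

\section{Introduction}

A hyperbolic cone-manifold is a 3-manifold that is hyperbolic away from a link and, along each component of the link, looks like a hyperbolic wedge with its two sides glued together. It is {\em locally rigid} rel some collection of invariants if, in every smooth family that starts at it and keeps these invariants fixed, all nearby members are isometric to it. Calabi \cite{Ca} and Weil \cite{We} proved local rigidity for closed hyperbolic 3-manifolds. Hodgson and Kerckhoff \cite{HK} carried their method over to cone-manifolds of finite volume, and Bromberg \cite{Br} to those of infinite volume. Our purpose is to give a simpler proof of Bromberg's theorem.

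\bigskip
\noindent
{\bf Theorem \ref{main}} {\em Let $M$ be a geometrically finite hyperbolic cone-manifold that has no rank one cusps and no cone angle larger than $2\pi$. Then $M$ is locally rigid rel its cone angles and its conformal boundary.}
\bigskip

Rank two cusps and cone angles equal to $2\pi$ are allowed, and either the singular locus or the conformal boundary may be empty. We also recover Bromberg's local coordinates on the representation variety (Theorem \ref{parameterization}). No result of \cite{Br} or \cite{HK} is used in the proofs.

The proof in \cite{Br} represents an infinitesimal deformation by a harmonic form and shows that a boundary integral tends to zero. It has two long steps. At infinity, the Laplacian and divergence of a model deformation are estimated along a foliation by convex surfaces. At the singular locus it relies on the expansions of harmonic forms that were obtained in \cite{HK} by separating variables. The later work of Montcouquiol \cite{Mo}, Weiss \cite{W1,W2} and Mazzeo and Montcouquiol \cite{MaMo} on compact cone-manifolds also rests on a close study of solutions near the singular locus. Hodgson and Kerckhoff avoid this study with a boundary value problem (see \cite{HK2}), but they then need a lower bound on the tube radius.

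Here both steps are removed. A deformation is a closed 1-form $\omega$ with values in the complexified tangent bundle. Adding the differential of a section $s$ changes the skew part of $\omega$ by $\curl s+2is$ and its trace by $\dv s$. So to make $\omega$ symmetric and traceless, which is what the Calabi--Weil argument requires, it is enough to invert $D+2i$, where $D$ is the symmetric first order operator built from curl, gradient and divergence. The right hand side of this equation contains no derivatives of $\omega$, so the model deformation need only be in $L^2$. To solve the equation we round off the cone. Angles at most $2\pi$ can be rounded with Ricci curvature bounded below, and then Bochner's formula bounds $\nabla s$ in $L^2$. With this bound we can approximate $s$ by sections of compact support, and no boundary integral has to be estimated.

Several ingredients come from earlier work. The overall plan, the cohomological setting and the model forms are those of \cite{HK} and \cite{Br}. Identity \eqref{stokes} below is a version of the formula of Matsushima and Murakami \cite{MM} and, for symmetric traceless forms, amounts to Proposition 1.3 of \cite{HK}. The operator $D+2i$ is a factor of the operator $\Delta+4$ of \cite{HK}, and our argument that the trace vanishes parallels theirs. Weiss analyzes $D$ on cone-manifolds by separating variables. For compact cone-manifolds with angles less than $2\pi$, Montcouquiol \cite{Mo} uses Fourier series to prove a second order counterpart of Proposition \ref{solve}, and he also proves the density statement that ends our proof of it. Getting uniform estimates on smooth approximations is the classical way to treat convex domains \cite[Chapter 3]{Gr}, and Brendle \cite{Bre} has used it for Dirac operators on polytopes. What we add is the first order gauge fixing and its combination with rounding.

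The paper is arranged as follows. In \S\ref{background} we fix definitions and prove three pointwise identities. In \S\ref{ends} we write down $L^2$ models on the ends. The main argument is in \S\ref{hodge}, where we solve the first order equation and deduce infinitesimal rigidity. In \S\ref{representations} we derive the parameterization and Theorem \ref{main}, each directly from infinitesimal rigidity.

\section{Background on infinitesimal deformations}
\label{background}

Let $N$ be a compact, connected, oriented 3-manifold with interior $X$, let $\cC\subset X$ be a link, and put $M=X\setminus\cC$. A {\em cone-metric} is a hyperbolic metric $g$ on $M$, with metric completion $X$, which on a tube $0<r\leq R$ about each component of $\cC$ is
\begin{equation}
\label{tube}
dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,d\xi^2 .
\end{equation}
Here $(\theta,\xi)$ is taken modulo a {\em meridian} $(\alpha,0)$ and a {\em longitude} $(\tau,\ell)$ with $\ell>0$, and $\alpha>0$ is the {\em cone angle}. The metric is {\em geometrically finite without rank one cusps} if each component of $\del N$ is one of the following:
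\begin{itemize}
\item a torus, whose end is a rank two cusp;
\item a surface $\Sigma$ of genus at least two, over which the hyperbolic charts extend to charts with values in $\hthree\cup\chat$.
\end{itemize}
In the second case the charts make $M\cup\Sigma$ a smooth manifold with boundary and give $\Sigma$ a projective structure. The underlying marked Riemann surfaces form the {\em conformal boundary}. All cone-metrics below are of this kind. We use upper half space coordinates $(w,y)\in\cx\times(0,\infty)$ on $\hthree$.

Let $\dev:\tilde M\to\hthree$ be a developing map and $\rho:\pi_1(M)\to PSL_2\cx$ its holonomy. An element of $sl_2\cx$ can be viewed as a Killing field on $\hthree$ or as a projective vector field $(a_0+a_1z+a_2z^2)\del_z$ on $\chat$. We write $\gamma_*$ for the adjoint action of $\rho(\gamma)$, and $E$ for the associated flat bundle of germs of Killing fields on $M$. A closed $E$-valued 1-form lifts to the differential of a map $s:\tilde M\to sl_2\cx$, and $c(\gamma)=s(\gamma x)-\gamma_*s(x)$ is a cocycle. This identifies $H^1(M;E)$ with the group cohomology of $\pi_1(M)$. A smooth path of representations through $\rho$ has the tangent cocycle $c(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$.

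We use the ordinary curl and divergence, and extend the dot and cross products complex bilinearly. In curvature $-1$, a Killing field $K$ and the field $K'=\frac12\curl K$ satisfy
$$\nabla_YK=K'\times Y,\qquad \nabla_YK'=-K\times Y.$$
Multiplication by $i$ in $sl_2\cx$ takes $K$ to $-K'$. Hence $K\mapsto K+iK'$ is a complex linear isomorphism from $E$ to $TM\otimes\cx$, under which the flat connection becomes
\begin{equation}
\label{connection}
ds(Y)=\nabla_Ys+i\,s\times Y .
\end{equation}
From now on we identify these bundles. This gives $E$ a Hermitian norm and a complex conjugation.

Let $\omega$ be an $E$-valued 1-form, let $e_1,e_2,e_3$ be an oriented orthonormal frame, and set $\omega_k=\omega(e_k)$ and $|\omega|^2=\sum_k|\omega_k|^2$. Define
$$\sk\omega=\sum_k e_k\times\omega_k,\qquad \tr\omega=\sum_k e_k\cdot\omega_k,$$
$$Q(\omega)=|\omega|^2-|\sk\omega|^2-|\tr\omega|^2 .$$
When we wedge two $E$-valued forms we pair their values by the dot product.

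\begin{lemma}
Every section $s$ of $E$ satisfies
\begin{equation}
\label{exact}
\sk ds=\curl s+2is,\qquad \tr ds=\dv s .
\end{equation}
Every closed $E$-valued 1-form $\omega$ satisfies
\begin{align}
\dv\sk\omega&=2i\tr\omega, \label{bianchi}\\
\tfrac i2\,d(\omega\wedge\bar\omega)&=Q(\omega)\,dV. \label{stokes}
\end{align}
\end{lemma}

\pf Since $\sum_k e_k\times(s\times e_k)=2s$ and $e_k\cdot(s\times e_k)=0$, \eqref{exact} follows from \eqref{connection}. A closed form is locally exact and $\dv\curl=0$, so \eqref{exact} gives \eqref{bianchi}.

Let $d^\nabla$ be the exterior derivative of the Riemannian connection. By \eqref{connection}, the equation $d\omega=0$ says that
$$d^\nabla\omega(Y,Z)=i\bigl(Y\times\omega(Z)-Z\times\omega(Y)\bigr).$$
Writing $\omega_{kl}=\omega_k\cdot e_l$, we get
\begin{align*}
(d^\nabla\omega\wedge\bar\omega)(e_1,e_2,e_3)
&=i\sum_{k,l}(e_k\times e_l)\cdot(\omega_k\times\bar\omega_l)\\
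&=i\Bigl(|\tr\omega|^2-\sum_{k,l}\omega_{kl}\bar\omega_{lk}\Bigr).
\end{align*}
This equals $-iQ(\omega)$, because
$$|\sk\omega|^2=\sum_{k<l}|\omega_{kl}-\omega_{lk}|^2=|\omega|^2-\sum_{k,l}\omega_{kl}\bar\omega_{lk}.$$
Finally, $d(\omega\wedge\bar\omega)$ is $d^\nabla\omega\wedge\bar\omega$ minus its complex conjugate, which gives \eqref{stokes}. \done

\section{Model deformations on the ends}
\label{ends}

Throughout this section $c$ is a cocycle representing a class in $H^1(M;E)$.

\subsection{Ends of infinite volume}
\label{infinite}

Let $\Sigma$ be a component of the conformal boundary. We say that $c$ is {\em conformal} on $\Sigma$ if there is a holomorphic vector field $v$ on $\tilde\Sigma$ such that
\begin{equation}
\label{automorphic}
v-\gamma_*v=c(\gamma)\quad\text{for all }\gamma\in\pi_1(\Sigma),
\end{equation}
where projective fields are pulled back to $\tilde\Sigma$ by the developing map. If this holds for every $\Sigma$, then $c$ is {\em conformal at infinity}. The condition depends only on the class of $c$.

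It is satisfied on $\Sigma$ whenever $c$ is tangent to the holonomy of a smooth path of projective structures on $\Sigma$ whose image in Teichm\"uller space has zero derivative. Indeed, differentiating the developing maps gives a smooth field $v$ that satisfies \eqref{automorphic}. The Beltrami differential $\bar\del v$ represents the derivative in Teichm\"uller space, so it equals $\bar\del v_1$ for some vector field $v_1$ on $\Sigma$. Then $v-v_1$ is the required holomorphic field.

\begin{lemma}
\label{funnel}
If $c$ is conformal on $\Sigma$, then on a neighborhood of the corresponding end its class is represented by a smooth $L^2$ form.
\end{lemma}

\pf For $w\in\tilde\Sigma$ let $s(w)\in sl_2\cx$ be the projective field that has the same 2-jet as $v$ at $w$. By \eqref{automorphic}, $s(\gamma w)-\gamma_*s(w)=c(\gamma)$. In a projective chart
$$s(w)=\bigl(v(w)+v'(w)(z-w)+\tfrac12v''(w)(z-w)^2\bigr)\del_z,$$
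and so $ds=\frac12v'''(w)\,dw\otimes(z-w)^2\del_z$. Let $\Pi$ be the projection onto $\Sigma$ of any smooth collar of $\Sigma$ in $M\cup\Sigma$. On the collar, the class of $c$ is represented by
$$\Pi^*ds=\tfrac12v'''(\Pi)\,d\Pi\otimes(z-\Pi)^2\del_z .$$

In a chart at a point of $\Sigma$, the map $\Pi$ has bounded Euclidean derivative and $\Pi(w,y)=w+O(y)$. So the hyperbolic norm of $d\Pi$ is $O(y)$. The isometric change of coordinate $z=w+yz_1$ moves the point $(w,y)$ to $(0,1)$ and turns $(z-\Pi)^2\del_z$ into $y\,(z_1+O(1))^2\del_{z_1}$, so this factor also has norm $O(y)$. Thus $|\Pi^*ds|^2=O(y^4)$. The volume density is $y^{-3}$ and $\Sigma$ is compact, so the form is in $L^2$. \done

\subsection{Tubes and rank two cusps}
\label{tori}

Let $U\subset M$ be a tube or a cusp, so that $\pi_1(U)\cong\mathbb Z^2$.

For a tube, let $\mu$ be the meridian, normalize the holonomy of $U$ to consist of maps $z\mapsto bz$, and put $K=z\del_z$. We say that $c$ {\em preserves the cone angle} if the coefficient of $z\del_z$ in $c(\mu)$ is zero.

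For a cusp, let $\mu$ be any fixed non-trivial element of $\pi_1(U)$, normalize the holonomy to consist of maps $z\mapsto z+b$, and put $K=\del_z$. We say that $c$ {\em preserves the cusp} if the coefficient of $z^2\del_z$ in $c(\mu)$ is zero.

In both cases $K$ is a parallel section of $E$ over $U$, and the coefficient in question vanishes on the image of $\mu_*-1$. So the conditions depend only on the class of $c$, and they hold if $c$ is tangent to a path along which the holonomy of $\mu$ stays in one conjugacy class.

\begin{lemma}
\label{torus}
If $c$ preserves the cone angle or the cusp, then on $U$ its class is represented by a smooth $L^2$ form $\omega$. On a tube we can arrange that $\omega\wedge\bar\omega=0$.
\end{lemma}

\pf For a tube let $\lambda$ be the longitude. The image of $\lambda_*-1$ is spanned by $\del_z$ and $z^2\del_z$, so after subtracting a coboundary we have $c(\lambda)\in\cx K$. For a cusp let $\lambda=\mu$. The image of $\lambda_*-1$ is spanned by $\del_z$ and $z\del_z$, so by hypothesis we can arrange that $c(\lambda)=0$. In both cases the kernel of $\lambda_*-1$ is $\cx K$. Every $\gamma\in\pi_1(U)$ commutes with $\lambda$, so
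$$(\lambda_*-1)c(\gamma)=(\gamma_*-1)c(\lambda)=0 .$$
Hence $c(\gamma)=a(\gamma)K$ for a homomorphism $a:\pi_1(U)\to\cx$. The class is therefore represented by $\omega=\eta\otimes K$, where $\eta$ is any closed 1-form with periods $a$.

On a tube $a(\mu)=0$, so we can take $\eta$ to be a constant multiple of $d\xi$. Then $\omega$ is bounded and $\omega\wedge\bar\omega=|K|^2\eta\wedge\bar\eta=0$. On a cusp we take $\eta$ to be a constant combination of $dw$ and $d\bar w$. Then $|\eta|=O(y)$ and $|K|=\sqrt2/y$, so $\omega$ is again bounded. In both cases $U$ has finite volume. \done

\begin{prop}
\label{model}
A class in $H^1(M;E)$ that is conformal at infinity and preserves all cone angles and cusps has a smooth representative $\omega_0\in L^2(M)$ with $\omega_0\wedge\bar\omega_0=0$ near $\cC$.
\end{prop}

\pf Take any smooth representative. On a neighborhood of each end of $M$ it is the form given by Lemma \ref{funnel} or \ref{torus} plus an exact form $ds$. Subtract $d(\psi s)$, where $\psi$ is supported in that neighborhood and equals $1$ on a smaller one. \done

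\section{First order Hodge theory}
\label{hodge}

On an oriented Riemannian 3-manifold consider pairs $u=(s,f)$, where $s$ is a complex vector field and $f$ is a complex function, and set
$$Du=(\curl s+\nabla f,\;-\dv s).$$
This operator is formally self-adjoint. For a real function $\zeta$ we have
\begin{equation}
\label{symbol}
|D(\zeta u)-\zeta Du|=|\nabla\zeta|\,|u|,
\end{equation}
so $D$ is elliptic. Write $\|\cdot\|$ for the $L^2$ norm. Curls are orthogonal to gradients, so for smooth $u$ of compact support Bochner's formula for 1-forms gives
\begin{equation}
\label{bochner}
\begin{split}
\|Du\|^2&=\|\curl s\|^2+\|\dv s\|^2+\|\nabla f\|^2\\
&=\|\nabla u\|^2+\int\Ric(s,\bar s)\,dV.
\end{split}
\end{equation}

Let $W_0(M)$ be the completion of the smooth sections with compact support in $M$ in the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$. We use the same notation for functions, vector fields and pairs. All the analysis we need is contained in the following statement.

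\begin{prop}
\label{solve}
Assume that no cone angle of $M$ exceeds $2\pi$. For every pair $q\in L^2(M)$ there is a pair $u\in W_0(M)$ with $(D+2i)u=q$.
\end{prop}

We first treat smooth complete metrics and then approximate $g$ by them. For any complete metric on $X$, singular or not, there are compactly supported Lipschitz functions $\zeta_k:X\to[0,1]$ that increase to $1$ and satisfy $|\nabla\zeta_k|\leq1/k$. One can take functions of the distance to a point. The next lemma is the standard cutoff argument of Gaffney \cite{Ga} and Wolf \cite{Wo}.

\begin{lemma}
\label{complete}
Give $X$ a smooth complete metric with $\Ric\geq-C$, where $C\geq0$. For every $q\in L^2$ there is a solution of $(D+2i)u=q$ with
$$\|u\|^2+\|\nabla u\|^2\leq(1+C)\|q\|^2 .$$
\end{lemma}

\pf For smooth $u$ of compact support, $\|(D+2i)u\|^2=\|Du\|^2+4\|u\|^2$. Together with \eqref{bochner} this gives
$$\|u\|^2+\|\nabla u\|^2\leq(1+C)\|(D+2i)u\|^2 .$$
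So it suffices to show that the images of such $u$ under $D+2i$ are dense in $L^2$. Let $p\in L^2$ be orthogonal to them. Then $Dp=2ip$, and $p$ is smooth by ellipticity. The $L^2$ inner product of $D(\zeta_kp)$ with $\zeta_kp$ is real. Taking its imaginary part and using \eqref{symbol}, we find $2\|\zeta_kp\|^2\leq\|p\|^2/k$. Hence $p=0$. \done

\begin{lemma}
\label{round}
Assume that no cone angle of $M$ exceeds $2\pi$. There are a constant $C$ and, for small $\epsilon>0$, smooth complete metrics $g_\epsilon$ on $X$ such that $\Ric(g_\epsilon)\geq-C$, $g\leq g_\epsilon\leq Cg$ on $M$, and $g_\epsilon\to g$ smoothly on compact subsets of $M$ as $\epsilon\to0$.
\end{lemma}

\pf We change $g$ only on the tubes. On a tube of angle $\alpha$ put $b=2\pi/\alpha-1$, so that $b\geq0$. Fix a smooth $\psi:[0,R]\to[0,1]$ that equals $1$ on $[0,R/2]$ and $0$ near $R$. In \eqref{tube} replace $\sinh r$ by
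$$h(r)=\sinh r+b\,\psi(r)\,\epsilon\tanh(r/\epsilon).$$
Near $0$ the function $h$ is odd and $h'(0)=2\pi/\alpha$. So the new metric is smooth across $\cC$ in the coordinates $(re^{2\pi i\theta/\alpha},\xi)$. We have $\sinh r\leq h\leq(1+b)\sinh r$, and $h\to\sinh r$ smoothly on compact subsets of $(0,R]$. Only the curvature bound on $r\leq R/2$ remains to be checked.

The curvature operator of this doubly warped product has eigenvalues
$$-\frac{h''}{h},\qquad -\frac{h'}{h}\tanh r,\qquad -1 .$$
On $(0,R/2]$ we have $h''\leq\sinh r\leq h$, because $\tanh$ is concave and $b\geq0$. We also have $h'\leq(1+b)\cosh r$. So all three eigenvalues are at least $-(1+b)$. \done

\noindent{\bf Proof of Proposition \ref{solve}.} The norms of $q$ in the metrics $g_\epsilon$ are uniformly bounded. Lemma \ref{complete} therefore gives solutions $u_\epsilon$ of the equation for $g_\epsilon$ such that $\|u_\epsilon\|^2+\|\nabla u_\epsilon\|^2$, computed in $g_\epsilon$, is at most a constant $A$. The metrics converge smoothly on compact subsets of $M$, so a subsequence of the $u_\epsilon$ converges weakly in $W^{1,2}_{\rm loc}(M)$. The limit $u$ satisfies $(D+2i)u=q$ for the metric $g$. By lower semicontinuity, the integral of $|u|^2+|\nabla u|^2$ over each compact subset of $M$ is at most $A$. Thus $u$ and $\nabla u$ are in $L^2(M)$.

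Any such $u$ lies in $W_0(M)$, as we now check. The truncation $\min(1,k/|u|)\,u$ has covariant derivative bounded by $|\nabla u|$, and equal to $\nabla u$ almost everywhere on the set $|u|\leq k$. By dominated convergence we may therefore assume that $u$ is bounded. After multiplying by $\zeta_k$ we may assume that it vanishes outside a compact subset of $X$. Let $\psi_\delta$ equal $0$ where $r\leq\delta^2$, equal $1$ outside the tubes $r\leq\delta$, and be affine in $\log r$ in between. The volume density of a tube is $O(r)$, so $\|\nabla\psi_\delta\|^2=O(1/|\log\delta|)$. Since $u$ is bounded, $\psi_\delta u\to u$ and $\nabla(\psi_\delta u)\to\nabla u$ in $L^2$ as $\delta\to0$. Each $\psi_\delta u$ has compact support in $M$ and can be mollified. \done

Infinitesimal rigidity now follows quickly.

\begin{theorem}
\label{vanish}
Assume that no cone angle of $M$ exceeds $2\pi$. A class in $H^1(M;E)$ that is conformal at infinity and preserves all cone angles and cusps is zero.
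\end{theorem}

\pf Let $\omega_0$ be the representative from Proposition \ref{model}. We claim that
\begin{equation}
\label{null}
\int_MQ(\omega_0-ds)\,dV=0\quad\text{for all }s\in W_0(M).
\end{equation}
By \eqref{connection} the left side is continuous on $W_0(M)$, so we may take $s$ to be smooth with compact support in $M$. Put $\omega=\omega_0-ds$ and $\beta=\frac i2\omega\wedge\bar\omega$. Then $\beta$ and $Q(\omega)$ are integrable, and $\beta$ vanishes near $\cC$. By \eqref{stokes} and Stokes' theorem,
$$\int_M\zeta_kQ(\omega)\,dV=-\int_Md\zeta_k\wedge\beta=O(1/k).$$
This proves \eqref{null}.

Next use Proposition \ref{solve} to find $(s,f)\in W_0(M)$ with
$$\curl s+\nabla f+2is=\sk\omega_0,\qquad -\dv s+2if=-\tr\omega_0 .$$
By ellipticity $s$ and $f$ are smooth on $M$. By \eqref{exact}, the closed form $\omega=\omega_0-ds$ satisfies
$$\sk\omega=\nabla f,\qquad\tr\omega=-2if .$$
So \eqref{bianchi} becomes $\dv\nabla f=4f$. Since $f\in W_0(M)$, we may integrate by parts against $\bar f$ to get $\|\nabla f\|^2+4\|f\|^2=0$. Hence $f=0$, and therefore $Q(\omega)=|\omega|^2$. Now \eqref{null} gives $\omega=0$, that is, $\omega_0=ds$. \done

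{\bf Remark.} The hypothesis on the cone angles was used only for the inequality $b\geq0$ in Lemma \ref{round}.

\section{Representation varieties and local rigidity}
\label{representations}

We begin with a fact about the holonomy. Compare Lemma 4.6 of \cite{HK} and \S5 of \cite{Br}.

\begin{lemma}
\label{irreducible}
The image of $\rho$ preserves no set of one or two points of $\chat$. Consequently its centralizers in $PSL_2\cx$ and in $sl_2\cx$ are trivial.
\end{lemma}

\pf Suppose it preserves such a set. After passing to a double cover of $M$ if necessary, we may assume that the holonomy fixes $\infty$.

If the conformal boundary has a component $\Sigma$, then the differential of its developing map is a meromorphic section, without zeros, of the canonical bundle twisted by a flat line bundle. This is impossible, since that bundle has positive degree.

Otherwise $M$ is exhausted by compact submanifolds whose boundary areas tend to zero. The unit vector field $y\,\del_y$ descends to $M$ and has divergence $-2$, which contradicts the divergence theorem.

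For the last assertion, the fixed points or zeros on $\chat$ of a non-trivial element of either centralizer would form an invariant set of one or two points. \done

Let $\cR(M)$ be the variety of representations of $\pi_1(M)$ in $PSL_2\cx$, and let $R(M)$ be its quotient by conjugation. Suppose that $M$ has $n$ tubes and $m$ cusps. Let $T$ be the Teichm\"uller space of the conformal boundary, which has complex dimension $-3\chi(M)$. For the parameterization, but not for Theorem \ref{main}, we quote two classical results.

\begin{enumerate}
\item (Thurston; see \cite[Proposition 3.2.1]{CS}.) Take a compact orientable 3-manifold with Euler characteristic $\chi$ and $k$ boundary tori, and an irreducible representation of its fundamental group in $SL_2\cx$ that sends no boundary torus group into $\{\pm1\}$. Every component of the representation variety through this representation has dimension at least $k-3\chi+3$.

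\item (Hejhal \cite{He}; see also \cite{Hu}.) On a closed surface of genus at least two, the holonomy of a projective structure is a smooth point of the space of representations modulo conjugacy, and the holonomy map from marked projective structures to this space is a local biholomorphism.
\end{enumerate}

Since $M$ is parallelizable, $\rho$ lifts to $SL_2\cx$, and the lift identifies the two representation varieties near $\rho$. Each torus group contains a loxodromic or parabolic element. So (1) and Lemma \ref{irreducible} give
\begin{equation}
\label{lower}
\dim_\rho\cR(M)\geq n+m-3\chi(M)+3 .
\end{equation}

We define three kinds of holomorphic function of a representation $\sigma$ near $\rho$. By (2), $\sigma$ determines a nearby projective structure on each component of the conformal boundary, and hence a point $B(\sigma)\in T$. For a cusp, let $\Tr(\sigma)$ be the trace of $\sigma(\mu)$, with the sign chosen so that $\Tr(\rho)=2$. For a tube, $\sigma(\mu)$ fixes the attracting fixed point of the longitude. Let $\cL(\sigma)$ be the logarithm of its multiplier at that point, with the orientation of $\mu$ and the branch chosen so that $\cL(\rho)=i\alpha$. This {\em complex length} is well defined even when $\alpha=2\pi$. Put
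$$\Phi=(\cL_1,\dots,\cL_n,\Tr_1,\dots,\Tr_m,B).$$

\begin{theorem}
\label{parameterization}
Assume that no cone angle of $M$ exceeds $2\pi$. Then $R(M)$ is a complex manifold near $\rho$, and $\Phi$ is a local biholomorphism from it to $\cx^{n+m}\times T$. If the traces are replaced by complex lengths, with values in $\cx/\pm1$, the resulting map is a local homeomorphism.
\end{theorem}

\pf Regard $\Phi$ as a map on $\cR(M)$. A Zariski tangent vector at $\rho$ is a cocycle $c$. In the normalizations of \S\ref{tori} write $c(\mu)=(a_0+a_1z+a_2z^2)\del_z$. For a tube, with the attracting fixed point at $0$, we have $d\cL(c)=a_1$. (The motion of the fixed point contributes nothing, because $\rho(\mu)$ is linear.) For a cusp with $\rho(\mu)(z)=z+b$ we have $d\Tr(c)=-ba_2$.

So if $d\Phi(c)=0$, then $c$ preserves all cone angles and cusps. By (2) and \S\ref{infinite} it is also conformal at infinity. By Theorem \ref{vanish} it is a coboundary. Thus the kernel of $d\Phi$ is the 3-dimensional tangent space of the conjugacy class of $\rho$, and the Zariski tangent space has dimension at most $n+m-3\chi(M)+3$. Comparing with \eqref{lower}, we see that $\cR(M)$ is smooth at $\rho$ and that $d\Phi$ is onto.

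Conjugation acts properly on irreducible representations \cite[\S1]{JM}, and it acts freely near $\rho$ by Lemma \ref{irreducible}. So $R(M)$ is a manifold near $\rho$, and the inverse function theorem applies to $\Phi$. The last assertion holds because $\cL\mapsto2\cosh(\cL/2)$ is a homeomorphism from a neighborhood of $0$ in $\cx/\pm1$ to a neighborhood of $2$. \done

We turn to local rigidity. A {\em smooth family} is a family $g_t$ of cone-metrics for the pair $(N,\cC)$, each geometrically finite without rank one cusps, such that $g_t(x)$ is smooth in $(t,x)$ for $x\in M$. We assume no uniformity in $t$ on the ends, so we need to recover the ends from a compact core.

Let $U\cong F\times[0,\infty)$ be a closed neighborhood of the end that faces a component $\Sigma$ of the conformal boundary. Call the surface $F=\del U$ {\em admissible} if it has negative Gauss curvature and is strictly convex, with $U$ on its concave side. For a fixed surface this is an open condition on $t$.

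\begin{lemma}
\label{convex}
Admissible surfaces exist arbitrarily far out in the end. If $F$ is admissible, then the normal exponential map $F\times[0,\infty)\to U$ is a diffeomorphism, and the endpoints of the normal rays give a diffeomorphism $F\to\Sigma$.
\end{lemma}

\pf Let $\varphi$ be a smooth defining function for $\Sigma$ in $M\cup\Sigma$. Then $\varphi^2g$ extends smoothly over $\Sigma$, and by uniformization we can choose $\varphi$ so that the metric induced on $\Sigma$ has curvature $-1$. For small $\delta$ the surface $\varphi=\delta$ then has negative Gauss curvature. In a chart it is the graph of a function $y(w)$ that is $O(\delta)$ in $C^2$, so its principal curvatures tend to those of a horizontal horosphere. It is therefore admissible.

Now let $F$ be admissible. Alexander, Berg and Bishop \cite{ABB} show that a Riemannian manifold with boundary is locally CAT(0) if the sectional curvatures of its interior and of its boundary are non-positive. Since $U$ is complete, $\tilde U$ is CAT(0). Its boundary $\tilde F$ is connected. It is also locally convex, because the projection of a thin collar onto $F$ shortens paths. Hence $\tilde F$ is convex, nearest points on it are unique, and the distance to it is a convex function \cite[II.4.14, II.2.4, II.2.5]{BH}.

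Along a normal geodesic this distance initially equals arc length. Being convex and 1-Lipschitz, it always does. So the normal geodesics never return to $\tilde F$, and each point of $\tilde U$ lies on exactly one of them. There are no focal points, since $F$ is convex. This proves the statement about the exponential map.

Each normal ray leaves every compact set, and so ends at a point of $\Sigma$. In charts the endpoint map is the hyperbolic Gauss map of a convex surface, which is a local diffeomorphism. It is also a homotopy equivalence, and hence a diffeomorphism. \done

\begin{theorem}
\label{main}
Let $M$ be a geometrically finite hyperbolic cone-manifold that has no rank one cusps and no cone angle larger than $2\pi$. Then $M$ is locally rigid rel its cone angles and its conformal boundary.
\end{theorem}

\pf Let $g_t$ be a smooth family, with $g_0=g$, whose cone angles and conformal boundary are constant. Choose developing maps $\dev_t$ that depend smoothly on $t$. Let $\rho_t$ be their holonomies and $c_t$ the tangent cocycles.

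{\em The holonomy is constant.} For each tube or cusp, $\rho_t(\mu)$ stays in one conjugacy class, so $c_t$ preserves all cone angles and cusps. A surface that is admissible at one time is admissible at nearby times, and by Lemma \ref{convex} its Gauss map is then a developing map for the projective structure at infinity. These projective structures therefore vary smoothly, and $c_t$ is conformal at infinity by \S\ref{infinite}. Theorem \ref{vanish}, applied to each $g_t$, gives $Y_t\in sl_2\cx$ with
$$c_t(\gamma)=Y_t-\operatorname{Ad}(\rho_t(\gamma))Y_t .$$
By Lemma \ref{irreducible} this linear system has a unique solution, so $Y_t$ is smooth in $t$. Solve $\dot A_t=Y_tA_t$ with $A_0=1$. Then $A_t^{-1}\rho_tA_t$ has zero derivative. Replacing $\dev_t$ by $A_t^{-1}\circ\dev_t$, we may assume that $\rho_t=\rho$.

{\em The metric is constant on a core.} Let $M'$ be a compact core of $(M,g_0)$ bounded by admissible surfaces, horospherical tori and boundaries of tubes. Since the holonomy is constant, the time dependent vector field $-(d\dev_t)^{-1}(\del_t\dev_t)$ descends to $M$. Cut it off outside a compact neighborhood of $M'$, and let $\phi_t$ be its flow. For small $t$ we have $\dev_t\circ\tilde\phi_t=\dev_0$ over a neighborhood of $M'$. Pulling back by $\phi_t$, we may assume that $\dev_t=\dev_0$ and $g_t=g_0$ there.

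{\em The isometry extends over the ends.} Fix such a $t$. Let $U$ be the closure of a component of $M\setminus M'$, and let $F=\del U$. In normal coordinates based on $F$, a hyperbolic metric is determined by the two fundamental forms of $F$, and these agree for $g_0$ and $g_t$. If $F$ is admissible, Lemma \ref{convex} shows that the normal coordinates cover $U$ for both metrics. So the identity of $M'$ extends to an isometry over $U$.

Suppose that $F$ is a torus. Normalize $\rho(\pi_1(F))$ as in \S\ref{tori}. Let $r$ be the function on $\hthree$ given by the distance to the axis in the case of a tube, and by $-\log y$ in the case of a cusp. Through $\dev_t$ it defines a function $r$ on $U$ that is constant on $F$. In the case of a tube, let $\Lambda\subset U$ be its zero set, which is empty or a 1-dimensional submanifold. Near $\cC$ the function $r$ is the $g_t$-distance to $\cC$, because the holonomy of $U$ has only one axis. In the case of a cusp, let $\Lambda$ be empty.

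On $U\setminus\Lambda$ the flow lines of $-\nabla r$ are unit speed $g_t$-geodesics, and they enter $U$ normally along $F$. Those that start on $F$ are disjoint, and they cannot return to $F$ because $r$ decreases. By completeness of $X$ they continue until $r$ reaches $0$ in a tube, and forever in a cusp. So they sweep out an isometric copy of $(U,g_0)$. This copy is open in $U\setminus\Lambda$. It is also closed, because $r$ is a proper map from it to its range. Since $U\setminus\Lambda$ is connected, the copy is all of $U\setminus\Lambda$. Completing a tube adds only one circle, so $\Lambda$ is in fact empty.

The identity of $M'$ thus extends to an isometry from $(M,g_0)$ onto $(M,g_t)$, and hence to an isometry of their completions. \done

\end{document}
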